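\documentclass[a4paper,12pt]{article}
\usepackage[top=20mm,bottom=20mm,textwidth=165mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\widehat{\mathfrak{gl}}_n}
\newcommand{\asl}{\widehat{\mathfrak{sl}}_n}
\newcommand{\ud}{{\underline d}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\Res}{Res}

\title{Gelfand--Tsetlin theory of irreducible $\widehat{\mathfrak{gl}}_n$-modules\\ with arbitrary highest weights}
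\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, at every level, which irreducible highest weight $\gl$-modules ($n\ge3$) are thin over the affine Yangian. Bershtein, Mukhin, Rybnikov and Trufanov proved that dominance is sufficient when the level is nonzero. We show that away from the critical level dominance is necessary and sufficient for every nonzero highest weight, level zero included. At the critical level there is exactly one further family, with bases indexed by $n$-tuples of $n$-regular partitions. For all other nonzero weights the Cartan subalgebra of the Yangian has Jordan blocks.

The classification is deduced from a description valid for all highest weights. The compactly supported cohomology of the torus fixed loci of affine Laumon spaces is the Verma module, and for a nonzero highest weight its image in ordinary cohomology is the irreducible quotient.
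\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Thin modules and athinization}
A module over the affine Yangian $Y$ of $\asl$ is \emph{thin} if the Cartan subalgebra $Y^0$ acts semisimply with one-dimensional joint eigenspaces. The evaluation homomorphism of Guay and Kodera \cite{Gu,Ko1} turns every highest weight $\gl$-module into a $Y$-module, so one can ask which irreducible $\gl$-modules become thin.

Let $\Lambda$ be the $\asl$-highest weight, let $k$ be its level, and put $\kappa=k+n$. For generic $\Lambda$ a thin module with a basis of periodic Gelfand--Tsetlin patterns was constructed in \cite{FFNR}. Bershtein, Mukhin, Rybnikov and Trufanov \cite[Thm.~3.20]{BMRT} proved that the irreducible module is thin if $\kappa\ne n$ and $\Lambda$ is \emph{dominant}, meaning that $(\Lambda+\rho,\alpha)\notin\Z_{\le0}$ for all positive roots $\alpha$, real or imaginary. Their basis consists of \emph{permitted} patterns, and they call the construction athinization. Dominance excludes the critical level $\kappa=0$. They suggest in \cite[Sec.~1.5]{BMRT} that dominance is also necessary.

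\subsection{The classification}
We prove that this suggestion is correct at noncritical levels and fails at the critical level. We also remove the restriction $\kappa\neq n$. In the statement, $\cL_\sigma$ is the irreducible $\gl$-module with highest weight $\sigma$, and $\Lambda$ is the $\asl$-part of $\sigma$. The $F_\bv$ are the fixed loci in affine Laumon spaces of the subtorus determined by $\sigma$.

\bigskip
\noindent{\bf Main Theorem.} (Theorem~\ref{th:main} in the text) {\it Let $n\ge3$ and let $\Lambda\ne0$ be of any level. The following are equivalent.
\begin{enumerate}
\item[(a)] The $Y$-module $\cL_\sigma$ is thin.
\item[(b)] $Y^0$ acts semisimply on $\cL_\sigma$.
\item[(c)] All compact connected components of the varieties $F_\bv$ are points.
\item[(d)] Either $\Lambda$ is dominant, or $\kappa=0$ and $(\Lambda+\rho,\alpha)\notin\Z$ for all real roots $\alpha$.
\end{enumerate}
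Under these conditions $\cL_\sigma$ has an eigenbasis of permitted patterns, on which $Y$ acts by the Gelfand--Tsetlin formulas.}
\bigskip

For $\kappa=0$ the permitted patterns are the $n$-tuples of partitions in which no part is repeated $n$ times. The weight $\Lambda=0$ has to be excluded, since $Y$ then acts trivially on the infinite-dimensional space $\cL_\sigma$.

\subsection{Geometric realization for all highest weights}
When (d) fails there is no eigenbasis, but the generalized eigenspaces can still be described. Theorems~\ref{th:verma} and~\ref{th:simple} give isomorphisms of $Y$-modules
\begin{equation}\label{eq:intro}
\cM_\sigma\simeq\bigoplus_\bv H^*_c(F_\bv),\qquad
\cL_\sigma\simeq\bigoplus_\bv\im\bigl(H_c^*(F_\bv)\to H^*(F_\bv)\bigr).
\end{equation}
The first holds for every Verma module $\cM_\sigma$, and the second whenever $\Lambda\neq0$. For $\kappa\ne0,n$ the nonzero summands are exactly the generalized eigenspaces of $Y^0$. In particular we obtain Claims~6.3 and~6.7 of \cite{BMRT}, where the first is stated without proof and the second is derived from it.

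\subsection{Earlier work}
For Yangians of finite type $A$, finite-dimensional modules with semisimple Gelfand--Tsetlin action were classified by Nazarov and Tarasov \cite{NT}; see \cite{MY} for the language of lattice paths. For highest weight $\mathfrak{gl}_n$-modules, dominance is not necessary for a Gelfand--Tsetlin basis to exist \cite{FRZ}. Freitas and Mukhin \cite{FM} recently classified the irreducible locally finite thin modules over quantum toroidal $\mathfrak{gl}_n$ with generic parameters, and stated a conjecture beyond the locally finite case. The obstruction that we use, two paths meeting to produce a double pole, appears in their work. Their genericity assumption corresponds to irrational $\kappa$, and our modules are in general not locally finite.

Nakajima \cite{Na2} treated simple modules geometrically for finite Laumon spaces. For affine Laumon spaces, Negu\c t \cite{Ne1} identified the localized $K$-theory with the universal Verma module. Shen \cite{Sh} proved the $K$-theoretic dual of the first isomorphism in \eqref{eq:intro} away from the critical level, using stable envelopes. A different geometric model of simple modules, by critical $K$-theory, is given in \cite{Ne2}. Our Proposition~\ref{pr:cyclic} adapts Nakajima's proof that standard modules are cyclic \cite[Sec.~13]{Na1}, and the passage to the irreducible quotient through the intersection form follows the same model. Section~\ref{ss:perm} extends the combinatorics of \cite[Sec.~3.2]{BMRT}. We do not treat $n=2$ or the $q$-deformed case.

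\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and proves that evaluation modules with $\Lambda\ne0$ are irreducible at every level. Section~\ref{sec:geom} establishes \eqref{eq:intro}. Section~\ref{sec:thin} contains the classification and two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Affine algebra $\gl$}
Fix $n\ge3$. We write $E_{ij}(r)$ for the modes of the matrix units, and put $h_i(r)=E_{ii}(r)-E_{i+1,i+1}(r)$ and $\mathtt a_r=\sum_iE_{ii}(r)$. The algebra $\gl$ is the sum of $\asl$ at level $k$ and the Heisenberg algebra with
\[
[\mathtt a_r,\mathtt a_s]=r\,n\kappa\,\delta_{r+s,0}.
\]
This is the normalization required by the evaluation map in the corrected version of \cite{Ko1}. For $\kappa\ne0,n$ it differs from that of \cite{BMRT} by a rescaling.

Let $\mu_i$ be the eigenvalue of $E_{ii}(0)$ on the highest weight vector $\zeta$. Define $x_i=i-\mu_i$ for $1\le i\le n$, and extend to $i\in\Z$ by $x_{i+n}=x_i+\kappa$. We record the highest weight as $\sigma=(x_1,\dots,x_n,\kappa)\in\C^{n+1}$. Then
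\[
(\Lambda+\rho,\alpha_l+\dots+\alpha_{r-1})=x_r-x_l\qquad(l<r).
\]
Call $l,r\in\Z$ \emph{linked} if $x_r-x_l\in\Z$. Inequalities will only be written between numbers that differ by an integer. Thus $\sigma$ is dominant if and only if $x_l<x_r$ for all linked $l<r$. We call $\sigma$ \emph{weakly generic} if linked indices are always congruent modulo $n$, that is, if no real root is integral.

All modules are graded by $\vec d\in\Z^n$, where degree $\vec d$ corresponds to the weight $\Lambda-\sum d_i\alpha_i$, and submodules are assumed graded. Let $M_\Lambda$ and $L_\Lambda$ be the Verma and irreducible $\asl$-modules, and let $\cF=\C[\mathtt a_{-1},\mathtt a_{-2},\dots]$. The Verma module over $\gl$ is $\cM_\sigma=M_\Lambda\otimes\cF$. Its irreducible quotient $\cL_\sigma$ is $L_\Lambda\otimes\cF$ if $\kappa\ne0$, and $L_\Lambda$ if $\kappa=0$.

Put $R=\C[x_1,\dots,x_n,\kappa]$. Let $K$ be its fraction field, $R_\sigma$ its local ring at $\sigma$, and $\cM_R$ the universal Verma module over $R$.

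\subsection{Affine Yangian and evaluation map}
Let $Y$ be the affine Yangian in the presentation of \cite[Def.~2.1]{Ko1}, with $\varepsilon_1=-k/n$ and $\varepsilon_2=\kappa/n$. Its generators are $\mathbf x^\pm_{i,r},\mathbf h_{i,r}$ for $i\in\Z/n\Z$ and $r\ge0$. Those with $r=0$ generate $U(\asl)$, and the $\mathbf h_{i,r}$ generate $Y^0$. For $i\in\Z$ we define $e_i[g]$ and $f_i[g]$, linear in the polynomial $g(z)$, and a series $H_i(z)$ by
\[
e_i\bigl[(\tfrac{i\kappa}{n}-z)^r\bigr]=\mathbf x^+_{i,r},\qquad
f_i\bigl[(\tfrac{i\kappa}{n}-z)^r\bigr]=\mathbf x^-_{i,r},\qquad
H_i(z)=1+\sum_{r\ge0}\mathbf h_{i,r}\,(\tfrac{i\kappa}{n}-z)^{-r-1}.
\]
By the triangular decomposition, a highest weight module is spanned by the monomials in the $f_i[g]$ applied to the highest weight vector. An irreducible one is determined by the eigenvalues of the $H_i(z)$ on that vector.

\begin{theorem}[{\cite{Gu}, \cite[Thms.~3.8 and 4.1]{Ko1}}]\label{th:ev}
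There is a homomorphism $\ev$ from $Y$ to a completion of $U(\gl)$ that acts on highest weight modules. It is the identity on $\asl$, depends polynomially on $\kappa$, and for $1\le i<n$ satisfies
\[
\ev(\mathbf h_{i,1})=\tfrac{ik}{n}h_i(0)-E_{ii}(0)E_{i+1,i+1}(0)+\sum_{l,r}\bigl(E_{il}(-r)E_{li}(r)-E_{i+1,l}(-r)E_{l,i+1}(r)\bigr),
\]
where $r\ge0$ for $1\le l\le i$ and $r\ge1$ for $i<l\le n$. Moreover, $H_i(z)\zeta=\frac{z+1-x_{i+1}}{z-x_i}\,\zeta$. \qed
\end{theorem}

The last formula is stated in \cite{Ko1} for integrable weights. These are Zariski dense, so it holds for all $\sigma$. We omit $\ev^*$ from the notation. For $\kappa\neq0,n$ the next statement also follows from \cite[Thm.~4.18]{Ko2}.

\begin{proposition}\label{pr:irr}
If $\Lambda\ne0$, then $\cM_\sigma$ is generated over $Y$ by $\zeta$, and $\cL_\sigma$ is an irreducible $Y$-module.
\end{proposition}
\begin{proof}
Separating the Heisenberg modes in Theorem~\ref{th:ev}, we get on $M_\Lambda\otimes\cF$
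\begin{equation}\label{eq:split}
\ev(\mathbf h_{i,1})=Q_i\otimes1+\frac1n\sum_{r\ne0}h_i(-r)\otimes\mathtt a_r
\end{equation}
for some operator $Q_i$. For each $r>0$ there are $i\in\{1,\dots,n-1\}$ and $v\in M_\Lambda$ of weight $\Lambda-r\delta$ such that $h_i(r)v=\zeta$. If $k\ne0$, take a multiple of $h_i(-r)\zeta$. If $k=0$, choose $i$ with $(\Lambda,\alpha_i)\ne0$ and take a multiple of $E_{i,i+1}(-r)E_{i+1,i}(0)\zeta$.

Suppose that $Y\zeta$ contains $M_\Lambda\otimes\cF_{<m}$, where the subscript is the degree in $\cF$. For $\phi\in\cF_{m-r}$, formula \eqref{eq:split} sends $v\otimes\phi$ to $\frac1n\zeta\otimes\mathtt a_{-r}\phi$ modulo $M_\Lambda\otimes\cF_{<m}$. Hence $Y\zeta$ contains $\zeta\otimes\cF_m$, and therefore $M_\Lambda\otimes\cF_m$. This proves the first assertion by induction.

The second assertion is clear for $\kappa=0$. For $\kappa\ne0$, an $\asl$-submodule of $\cL_\sigma$ has the form $L_\Lambda\otimes\cF'$ with $\cF'$ graded. If it is stable under \eqref{eq:split}, it is stable under each $h_i(-r)\otimes\mathtt a_r$, since these terms have different degrees in $\cF$. For $i$ as above, $h_i(r)$ and its Shapovalov adjoint $h_i(-r)$ are nonzero on $L_\Lambda$. So $\cF'$ is stable under all $\mathtt a_r$, and $\cF'$ is $0$ or $\cF$.
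\end{proof}

\subsection{Gelfand--Tsetlin patterns}
A \emph{pattern} $\ud$ is an array of nonnegative integers $(d_{ij})_{i\ge j}$ with $d_{ij}\ge d_{i+1,j}$, $d_{i+n,j+n}=d_{ij}$, and $d_{ij}=0$ for $i-j\gg0$. Put $p_{ij}=x_j+d_{ij}$. The \emph{$j$-th diagram} of $\ud$ consists of the boxes $(i,a)$ with $i\ge j$ and $a\in\{x_j,\dots,p_{ij}-1\}$. We call $i$ the column and $a$ the height of the box. Translation by $(n,\kappa)$ carries the $j$-th diagram to the $(j+n)$-th. Boxes are counted, added and removed modulo this translation. The degree $\vec d$ counts the boxes in each column modulo $n$, and $|\ud|$ is their total number.

The $j$-th diagram has an \emph{inner corner} at $(i,p_{ij})$ if $i=j$ or $d_{ij}<d_{i-1,j}$. In the second case it also has an \emph{outer corner} at $(i,p_{i-1,j})$. Inner corners are the addable boxes, and outer corners are the removable boxes shifted by $(1,1)$. Put
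\[
A_i(z)=\prod_{\text{inner }(i,a)}(z-a)\Big/\prod_{\text{outer }(i,b)}(z-b),
\]
where the products run over all diagrams. The numerator has one more factor than the denominator. As elements of $R$, the heights occurring here are distinct.

\begin{theorem}[{\cite[Thm.~3.20]{FFNR}, in the form of \cite[Thm.~3.4]{BMRT}}]\label{th:GT}
The following formulas define a $Y$-module structure on $\mathbb M=\bigoplus_\ud K\xi_\ud$:
\begin{equation}\label{eq:GT}
\begin{aligned}
f_i[g]\,\xi_\ud&=\sum_{\text{addable }(i,a)}\Bigl(\Res_{z=a}\frac{g(z)}{A_i(z)}\Bigr)\,\xi_{\ud+(i,a)},\qquad
H_i(z)\,\xi_\ud=\frac{A_{i+1}(z+1)}{A_i(z)}\,\xi_\ud,\\
e_i[g]\,\xi_\ud&=-\sum_{\text{removable }(i,a)}\Bigl(\Res_{z=a}g(z)A_{i+1}(z+1)\Bigr)\,\xi_{\ud-(i,a)}.
\end{aligned}
\end{equation}\qed
\end{theorem}

Now fix $\sigma$. A \emph{site} is an element of $G=(\Z\times\C)/\Z(n,\kappa)$. The sites $t_1=(1,0)$, $t_2=(0,1)$ and $t=t_1+t_2$ are nonzero. They have infinite order, except that $t_1$ has order $n$ if $\kappa=0$, and $t$ has order $n$ if $\kappa=n$.

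The \emph{content} $\bv$ of a pattern counts its boxes at each site. Let $\chi(s)$ be the number of inner corners at the site $s$ minus the number of outer corners at $s$. Then
\begin{equation}\label{eq:chi}
\chi(s)=\mathbf w(s)-\bv(s)+\bv(s-t_1)+\bv(s-t_2)-\bv(s-t),
\end{equation}
where $\mathbf w$ is the indicator function of the sites $(j,x_j)$. At $\sigma$, the eigenvalue of $H_i(z)$ in \eqref{eq:GT} becomes
\begin{equation}\label{eq:eig}
\prod_{a\in\C}(z-a)^{\chi(i+1,a+1)-\chi(i,a)}.
\end{equation}
Since $\chi$ and $\bv$ are finitely supported, these eigenvalues determine $\chi$ if $\kappa\ne n$, and they determine $\bv$ if $\kappa\ne0,n$.

\begin{lemma}\label{lem:loop}
Let $\kappa=n$. Removable boxes at different sites of one $t$-orbit lie in diagrams whose indices are linked and not congruent modulo $n$.
\end{lemma}
\begin{proof}
The function $i-a$ is well defined on $G$ and constant on $t$-orbits. A diagram has at most one removable box with a given value of $i-a$.
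\end{proof}

Over $K$ the eigenvalues in \eqref{eq:GT} separate the patterns and the coefficients of $e_i[1]$, $f_i[1]$ are nonzero, so $\mathbb M$ is irreducible. The module $\cM_R\otimes K$ is irreducible by Proposition~\ref{pr:irr}, whose proof works over $K$. The two have the same highest weight. We therefore identify
\begin{equation}\label{eq:generic}
\cM_R\otimes K=\mathbb M,\qquad\zeta=\xi_{\underline0}.
\end{equation}

\section{Affine Laumon spaces and highest weight modules}\label{sec:geom}

\subsection{Fixed loci}
We use the quiver description of affine Laumon spaces \cite[Sec.~2]{FR}. Let $V=\bigoplus V_i$ and $W=\bigoplus W_i$ be graded by the \emph{color} $i\in\Z/n\Z$, with $\dim V_i=d_i$ and $\dim W_i=1$. The space $X_{\vec d}$ parametrizes, up to change of basis in the $V_i$, the maps
\[
B_1:V_i\to V_{i+1},\qquad B_2:V_i\to V_i,\qquad I:W_i\to V_i,\qquad J:V_i\to W_{i+1}
\]
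such that $[B_1,B_2]+IJ=0$ and $I(W)$ generates $V$ under $B_1,B_2$. It is a smooth component of the $\Z/n\Z$-fixed locus in the Gieseker space. We use the same letters for the tautological bundles.

The torus $T=(\C^\times)^{n+2}$ acts on $X_{\vec d}$, and its fixed points are the patterns of degree $\vec d$. At such a point $V$ has a basis of boxes, $B_1$ and $B_2$ are the translations by $(1,0)$ and $(0,1)$, and $J=0$. We identify $\operatorname{Spec}R$ with an affine hyperplane in $\operatorname{Lie}T$ so that the box $(i,a)$ has weight $a-i\kappa/n$.

Let $T_\sigma$ be the smallest subtorus whose Lie algebra contains $\sigma$. Its fixed points are the quadruples graded by $G$, where $W_j$ sits at $(j,x_j)$ and $B_1,B_2,I,J$ have degrees $t_1,t_2,0,t$. They form a disjoint union of smooth varieties $F_\bv$, with $\bv(s)=\dim V_s$. The $T$-fixed points of $F_\bv$ are the patterns of content $\bv$.

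Let $C_{\vec d}\subset X_{\vec d}$ be the locus where $J=0$ and $B_1,B_2$ are nilpotent, and put $C_\bv=C_{\vec d}\cap F_\bv$. These are the central fibers of the projective morphisms to the affine quotients, and a generic one-parameter subgroup close to the scaling of $(B_1,B_2)$ contracts those quotients. The Bia\l ynicki-Birula decomposition then gives the following standard facts (see \cite[Sec.~3]{NY2}). The varieties $C_{\vec d}$ and $C_\bv$ are projective and are paved by $T$-stable affine cells, one for each fixed point. The inclusion $C_\bv\subset F_\bv$ is a homotopy equivalence. Writing $\CH$ for Chow groups with complex coefficients, we get
\[
\CH(C_\bv)=H_*(C_\bv)=H^*_c(F_\bv).
\]

Let $\CH^T$ denote equivariant Chow groups with scalars extended to $R$, and put
\[
\cH=\bigoplus_{\vec d}\CH^T(C_{\vec d}),\qquad \cH_\bv=\CH^T(C_\bv)\otimes_R R_\sigma .
\]
The module $\cH$ is free of finite rank in each degree. We identify $\cH\otimes K$ with $\mathbb M$, so that $\xi_\ud\in\cH$ is the class of the fixed point $\ud$. The localization theorem \cite[Sec.~2.3]{Br} gives
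\begin{equation}\label{eq:loc}
\cH\otimes R_\sigma=\bigoplus_\bv\cH_\bv,\qquad \cH_\bv\otimes_{R_\sigma}\C=\CH(C_\bv).
\end{equation}
The second equality holds because $T_\sigma$ acts trivially on $C_\bv$.

Let $\cN_\ud\in R$ be the product of the tangent weights at $\ud$, and let $\nu(\ud)$ be the number of those weights that vanish at $\sigma$. Thus $\nu(\ud)$ is the dimension of $F_\bv$ at $\ud$.

\begin{lemma}\label{lem:tangent}
Let $\ud'$ be obtained from $\ud$ by adding a box $(i,a)$ at the site $s$. Then
\[
\cN_{\ud'}=A_i'(a)\,A_{i+1}(a+1)\,\cN_\ud,\qquad \nu(\ud')=\nu(\ud)+\chi(s)+\chi(s+t)-1,
\]
where $A_i$, its derivative $A_i'$, $A_{i+1}$ and $\chi$ refer to $\ud$.
\end{lemma}
\begin{proof}
Let $\tau_1,\tau_2$ be the characters by which $B_1,B_2$ shift weights; they have colors $1$ and $0$. The character $U=W-(1-\tau_1)(1-\tau_2)V$ is the sum of the inner corners minus the sum of the outer corners. The tangent space is the color $0$ part of $U^*V+(\tau_1\tau_2V)^*W$; see \cite[Sec.~2]{NY1}. Adding a box with character $\omega$ increases it by
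\[
(U_i^*\,\omega-1)+(\tau_1\tau_2\,\omega)^*U_{i+1}+\tau_2^{-1}.
\]
The three summands have Euler classes $A_i'(a)$, $-A_{i+1}(a+1)$ and $-1$. Counted with signs, they contain $\chi(s)-1$, $\chi(s+t)$ and $0$ weights vanishing at $\sigma$.
\end{proof}

Define a form on $\mathbb M$ by
\begin{equation}\label{eq:form}
\langle\xi_\ud,\xi_{\ud'}\rangle=\delta_{\ud,\ud'}\,(-1)^{|\ud|}\cN_\ud .
\end{equation}
By Lemma~\ref{lem:tangent} and \eqref{eq:GT}, the operators $e_i[g]$ and $f_i[g]$ are adjoint. Up to sign, \eqref{eq:form} is the intersection pairing of compact cycles in $X_{\vec d}$, so it takes values in $R$ on $\cH$.

\subsection{Lowering operators}
We realize $f_i[g]$ by a virtual projective bundle, in the manner of \cite{Ne1}. Suppressing twists by characters of $T$, consider the complex on $X_{\vec d}$
\begin{equation}\label{eq:complex}
V_{i-1}\xrightarrow{\ \alpha=(B_2,-B_1,J)\ }V_{i-1}\oplus V_i\oplus W_i\xrightarrow{\ (B_1,B_2,I)\ }V_i .
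\end{equation}
The second map is surjective, so its kernel $E$ is a vector bundle. The kernel of $\alpha$ at a point is the color $i-1$ part of the \emph{socle} $\ker B_1\cap\ker B_2\cap\ker J$. Let $\mathbb P(E)$ be the bundle of one-dimensional quotients of $E$, and let $\mathfrak P\subset\mathbb P(E)$ be the zero scheme of $V_{i-1}\to E\to\mathcal O(1)$.

Given a point of $\mathfrak P$, let $V_i'$ be the quotient of the middle term of \eqref{eq:complex} by $\ker(E\to\mathcal O(1))$. This is an extension of $V_i$ by a line. Define the maps into $V_i'$ by the quotient map, and let the maps out of $V_i'$ factor through $V_i$. The result is a point $V'$ of the Laumon space with one more box of color $i$. This identifies $\mathfrak P$ with the set of pairs consisting of $V'$ and a line of color $i$ in its socle.

Let $p$ and $q$ send such a pair to $V$ and to $V'$. A point $V$ lies in the central fiber exactly when $V'$ does. Let $p^!$ be the flat pullback to $\mathbb P(E)$ followed by the localized top Chern class of the section defining $\mathfrak P$ \cite[Sec.~14.1]{Fu}. Put $\eta=c_1^T(\mathcal O(1))+i\kappa/n$.

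\begin{lemma}\label{lem:f}
For $\beta\in\cH$ we have $f_i[g]\beta=q_*\bigl(g(\eta)\cap p^!\beta\bigr)$. In particular, $f_i[g]$ preserves $\cH$.
\end{lemma}
\begin{proof}
It suffices to take $\beta=\xi_\ud$. At this point the weights of the middle cohomology of \eqref{eq:complex} are the inner corners in column $i$, and the weights of $\ker\alpha$ are the outer corners. So $p^{-1}(\ud)$ is the projective space of quotients of the middle cohomology, and $p^!\xi_\ud$ is the Euler class of the excess bundle $\operatorname{Hom}(\ker\alpha,\mathcal O(1))$ on it. By localization, the addable box $(i,a)$ contributes with coefficient
\[
g(a)\prod_{\text{outer }(i,b)}(a-b)\Big/\prod_{\text{inner }(i,a'),\ a'\ne a}(a-a').
\]
This is the residue in \eqref{eq:GT}.
\end{proof}

On $F_{\bv-s}$, where $\bv-s$ means $\bv$ with one box removed at $s=(i,a)$, the complex \eqref{eq:complex} splits according to sites. Its summand at $s$ is
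\begin{equation}\label{eq:graded}
V_{s-t}\xrightarrow{\ \alpha_s\ }V_{s-t_1}\oplus V_{s-t_2}\oplus W_s\longrightarrow V_s .
\end{equation}
The same construction, applied to \eqref{eq:graded}, gives a correspondence $F_{\bv-s}\xleftarrow{p_s}\mathfrak P_s\xrightarrow{q_s}F_\bv$ and operators
\[
\tilde f_s[g]=q_{s*}\bigl(g(\eta)\cap p_s^!(\,\cdot\,)\bigr):\ \cH_{\bv-s}\longrightarrow\cH_\bv .
\]
Let $A_s(z)$ be the product of those factors of $A_i(z)$ that come from corners at $s$. The proof of Lemma~\ref{lem:f} shows that $\tilde f_s[g]$ is given by the formula for $f_i[g]$ in \eqref{eq:GT}, with $A_i$ replaced by $A_s$ and the sum restricted to the boxes at $s$.

\subsection{Cyclicity}
\begin{proposition}\label{pr:cyclic}
Assume that $\kappa\ne n$ or that $\sigma$ is weakly generic. Then $\cH\otimes R_\sigma$ is generated from $\xi_{\underline0}$ by the operators $f_i[g]$.
\end{proposition}
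\begin{proof}
\textbf{Step 1.} We show that the image of $\tilde f_s[g]$ lies in the sum of the subspaces $f_i[g']\cH_{\bv-s}$, $g'\in R_\sigma[z]$.

Consider the finite set of pairs consisting of a pattern of content $\bv-s$ and an addable box $(i,a)$ in column $i$. The matrix coefficient of $\tilde f_s[g]$ at such a pair is that of $f_i[g]$ multiplied by a function $\phi$. Here $\phi=(A_i/A_s)(a)$ if the box is at $s$, and $\phi=0$ otherwise.

Heights at different sites differ by units of $R_\sigma$. By the Chinese remainder theorem, the indicator function of the pairs at $s$ is therefore a polynomial in $a$ over $R_\sigma$. Next, $A_i/A_s$ is a ratio of Chern polynomials of the terms of \eqref{eq:graded} at the other sites of column $i$. On the pairs at $s$, its denominator is a function $u$ whose values $u_1,u_2,\dots$ are units. The identity $\prod_m(u-u_m)=0$ expresses $1/u$ as a polynomial in $u$.

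Hence $\phi$ is a polynomial over $R_\sigma$ in $a$ and in the Chern classes of the tautological bundles on $F_{\bv-s}$. These Chern classes preserve $\cH_{\bv-s}$, and the claim follows.

\textbf{Step 2.} Let $\bv\ne0$. By Step 1, Nakayama's lemma and induction on the number of boxes, it suffices to prove that the images of the operators $\tilde f_s[g]$ span $\CH(C_\bv)$. Denote their span by $\mathcal I$. After specialization to $\sigma$, the class $\eta$ is a constant plus the ordinary class $c_1(\mathcal O(1))$.

Let $C^s\subset C_\bv$ be the closed subset where the socle is nonzero at $s$. For a closed subset $Z$, let $[\![Z]\!]$ be the image of $\CH(Z)$ in $\CH(C_\bv)$. We claim that
\begin{equation}\label{eq:descent}
[\![C^s]\!]\subset\mathcal I+[\![C^s\cap C^{s-t}]\!].
\end{equation}

The projective scheme $\mathfrak Q=p_s^{-1}(C_{\bv-s})=q_s^{-1}(C_\bv)$ maps onto $C^s$. So every element of $[\![C^s]\!]$ has the form $q_{s*}\gamma$ with $\gamma\in\CH(\mathfrak Q)$. Let $\Omega\subset C_{\bv-s}$ be the open set where the socle vanishes at $s-t$, that is, where $\alpha_s$ is injective. Over $\Omega$ the middle cohomology of \eqref{eq:graded} is a vector bundle, $p_s$ is its projectivization, and $p_s^!$ is the flat pullback. By the projective bundle theorem and excision \cite[Thm.~3.3 and Prop.~1.8]{Fu}, there are classes $\beta_m\in\CH(C_{\bv-s})$ such that
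\[
\gamma-\sum_m\eta^m\cap p_s^!\beta_m
\]
is supported over the complement of $\Omega$.

Since $t_1,t_2,t\ne0$, changing $V_s$ does not affect the map $\alpha_s$. Hence $q_s$ sends the part of $\mathfrak Q$ lying over the complement of $\Omega$ into $C^s\cap C^{s-t}$. This proves \eqref{eq:descent}.

\textbf{Step 3.} On $C_\bv$ the operators $B_1,B_2$ commute and are nilpotent, and $J=0$. So the socle is nonzero, and the finitely many nonempty sets $C^s$ cover $C_\bv$. It remains to show that $[\![C^s]\!]\subset\mathcal I$.

If $\kappa\ne n$, then $t$ has infinite order, so $C^{s-mt}$ is empty for large $m$, and we iterate \eqref{eq:descent}. If $\kappa=n$ and $\sigma$ is weakly generic, then $C^s\cap C^{s-t}$ is empty. Otherwise this projective $T$-stable set would contain a pattern with removable boxes at $s$ and at $s-t$, contrary to Lemma~\ref{lem:loop}.
\end{proof}

\subsection{Verma modules and irreducible quotients}
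\begin{theorem}\label{th:verma}
Under the identification \eqref{eq:generic} we have $\cH=\cM_R$. Consequently $\cM_\sigma\simeq\bigoplus_\bv H^*_c(F_\bv)$ for every $\sigma\in\C^{n+1}$.
\end{theorem}
\begin{proof}
Let $P\subset\mathbb M$ be the $R$-span of the monomials in the $f_i[g]$ applied to $\xi_{\underline0}$. Then $P\subset\cM_R$, and $P\subset\cH$ by Lemma~\ref{lem:f}. Let $\Sigma$ be the set of those $\sigma$ with $\kappa=n$ that are not weakly generic. It contains all $\sigma$ with $\Lambda=0$. For $\sigma\notin\Sigma$, Proposition~\ref{pr:irr}, Nakayama's lemma and Proposition~\ref{pr:cyclic} give
\[
\cM_R\otimes R_\sigma=P\otimes R_\sigma=\cH\otimes R_\sigma .
\]
The set $\Sigma$ is a countable union of affine subspaces of codimension two, so it contains no hypersurface. Hence in each degree the lattices $\cM_R$ and $\cH$ agree at every prime of height one. Both are free over the normal ring $R$, so they are equal. Now apply \eqref{eq:loc}.
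\end{proof}

By Poincar\'e duality, $\bigoplus_\bv H^*(F_\bv)$ is the dual Verma module.

\begin{theorem}\label{th:simple}
Let $\Lambda\ne0$. Then $\cL_\sigma$ is the quotient of $\cM_\sigma$ by the radical of the form \eqref{eq:form}, and
\[
\cL_\sigma\simeq\bigoplus_\bv\im\bigl(H^*_c(F_\bv)\to H^*(F_\bv)\bigr).
\]
On the summand $\bv$, the series $H_i(z)$ has generalized eigenvalue \eqref{eq:eig}. For $\kappa\ne0,n$, different summands have different eigenvalues.
\end{theorem}
\begin{proof}
The radical is a proper $Y$-submodule. Any proper submodule is orthogonal to $\zeta$, hence to $Y\zeta=\cM_\sigma$. So the radical is the unique maximal submodule, and the quotient is $\cL_\sigma$ by Proposition~\ref{pr:irr}.

The summands of \eqref{eq:loc} are orthogonal to each other. On $H^*_c(F_\bv)$ the form is
\[
\langle\beta,\beta'\rangle=\pm\int_{F_\bv}\beta\,\beta'\,\mathrm{eu},
\]
where $\mathrm{eu}\in H^*(F_\bv)$ is the equivariant Euler class of the normal bundle, evaluated at $\sigma$. This class is invertible, and the pairing between $H^*_c$ and $H^*$ is perfect. So the radical is the kernel of $H^*_c(F_\bv)\to H^*(F_\bv)$.

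Finally, by \eqref{eq:GT} the series $H_i(z)$ acts as multiplication by a ratio of Chern polynomials of tautological bundles. At $\sigma$ this is the scalar \eqref{eq:eig} plus a nilpotent class. The last assertion was noted after \eqref{eq:eig}.
\end{proof}

\section{Thin evaluation modules}\label{sec:thin}

\subsection{Permitted patterns}\label{ss:perm}
In this subsection $\Lambda\ne0$, and $\sigma$ is either dominant or weakly generic with $\kappa=0$. Call a pattern \emph{permitted} if
\begin{equation}\label{eq:perm}
p_{il}<p_{i+1,r}\qquad\text{whenever } l<r\le i+1\text{ are linked and }d_{il}>0.
\end{equation}
For dominant $\sigma$ the inequality is automatic when $d_{il}=0$, so this is the definition of \cite{BMRT}. For $\kappa=0$ it says that $d_{il}<d_{i+1-n,l}$ whenever $d_{il}>0$ and $i+1-n\ge l$. In other words, each partition $(d_{ll},d_{l+1,l},\dots)$ is \emph{$n$-regular}: no nonzero part occurs $n$ times.

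\begin{lemma}\label{lem:A}
The corners of a permitted pattern occupy distinct sites.
\end{lemma}
\begin{proof}
Let $l<r\le i$ be linked. If the $l$-th diagram has corners in column $i$, then $d_{i-1,l}>0$ and their heights are at most $p_{i-1,l}<p_{ir}$. The corners of the $r$-th diagram in this column have heights at least $p_{ir}$.
\end{proof}

\begin{lemma}\label{lem:B}
Let $\ud$ be permitted, and let $\ud'$ be obtained by adding a box at the site $s$. Then $\nu(\ud')=\nu(\ud)$ if $\ud'$ is permitted, and $\nu(\ud')=\nu(\ud)+1$ otherwise.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:A} gives $\chi(s)=1$, so by Lemma~\ref{lem:tangent} we have to compute $\chi(s+t)$. By \eqref{eq:chi}, adding the box lowers this number by one. If $\ud'$ is permitted, its only corner at $s+t$ is outer, so $\chi(s+t)=0$.

Suppose that $\ud'$ is not permitted, and that the box $(i,p_{ij})$ was added to the $j$-th diagram. Then $p_{i+1,r}\le p_{ij}+1$ for some $r$ linked with $j$, where $j<r\le i+1$. On the other hand, $p_{ij}<p_{i+1,r}$. This is \eqref{eq:perm} if $d_{ij}>0$. If $d_{ij}=0$ and $\sigma$ is dominant, it follows from $x_j<x_r$. If $d_{ij}=0$ and $\kappa=0$, then $r=j+mn$ with $m\geq1$, and $d_{i+1,r}=d_{i+1-mn,j}\ge d_{i-1,j}>0$ because the box is addable.

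Thus $(i+1,p_{i+1,r})=s+t$. This is an inner corner of $\ud$. That is clear for $r=i+1$, and for $r\le i$ we have $p_{i+1,r}=p_{ij}+1\le p_{i-1,j}<p_{ir}$. Hence $\chi(s+t)=1$.
\end{proof}

\begin{lemma}\label{lem:C}
Let $\ud\ne\underline0$ be permitted. There is a site $s$ with $\chi(s+t)=-1\ne\chi(s)$. For any such site, removing the box at $s$ gives a permitted pattern.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:A}, the equality $\chi(s+t)=-1$ means that there is a removable box at $s$. If no site as in the statement existed, the nonempty finite set of such $s$ would be stable under subtracting $t$. Then $\kappa=n$, and by Lemma~\ref{lem:loop} all indices would be linked. Dominance and $x_{j+n}=x_j+n$ would force $\Lambda=0$.

Let the box at $s$ be $(i+1,p_{i+1,r}-1)$, in the $r$-th diagram. If its removal violates \eqref{eq:perm}, then $p_{il}=p_{i+1,r}-1$ for some linked $l<r$ with $d_{il}>0$. If $d_{i+1,l}=d_{il}$, then $p_{il}=p_{i+1,l}<p_{i+2,r}\le p_{i+1,r}-1$, which is impossible. So the $l$-th diagram has an outer corner at $(i+1,p_{il})=s$, and $\chi(s)=-1$.
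\end{proof}

\begin{theorem}\label{th:basis}
The classes $\xi_\ud$ of permitted patterns form a basis of $\cL_\sigma$, and the classes of all other patterns vanish in $\cL_\sigma$. The action of $Y$ is given by \eqref{eq:GT} with the non-permitted terms omitted. The module $\cL_\sigma$ is thin.
\end{theorem}
\begin{proof}
\textbf{Step 1.} Lemmas~\ref{lem:B} and~\ref{lem:C} show that $\nu(\ud)=0$, that is, $\cN_\ud(\sigma)\ne0$, for permitted $\ud$. By Lemma~\ref{lem:A}, all coefficients in \eqref{eq:GT} are regular at $\sigma$ for such $\ud$.

Assume that the permitted classes span the part of $\cL_\sigma$ with $m$ boxes. Applying the $f_i[g]$ and Lemma~\ref{lem:B}, we see that the part with $m+1$ boxes is spanned by permitted classes and by classes $\xi_{\ud'}$ with $\cN_{\ud'}(\sigma)=0$. The form \eqref{eq:form} is diagonal on these classes and is nondegenerate on $\cL_\sigma$. So the classes of the second kind vanish, and the permitted ones form a basis. Every other $\xi_{\ud'}$ is orthogonal to this basis, so it vanishes as well.

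\textbf{Step 2.} Let $\ud,\ud'$ be permitted patterns with the same eigenvalues \eqref{eq:eig}. We show that $\chi=\chi'$. This is known for $\kappa\ne n$.

For $\kappa=n$, the difference $\chi-\chi'$ is constant on each $t$-orbit. These orbits are the level sets of $i-a$, and each has $n$ elements. For $\Delta\in\C$, let $\Theta(\Delta)$ be the sum of $\chi$ over the sites with $i-a\in\Delta-\Z_{\ge0}$, and define $\Theta'(\Delta)$ similarly. Then $n$ divides $\Theta(\Delta)-\Theta'(\Delta)$.

When the corners of one diagram are ordered by $i-a$, they alternate and begin with an inner one. So each diagram contributes $0$ or $1$ to $\Theta(\Delta)$. The diagrams that can contribute have linked indices, and there are fewer than $n$ of them modulo the period, because $\Lambda\neq0$ is dominant. Thus $\Theta(\Delta)$ and $\Theta'(\Delta)$ lie in $\{0,\dots,n-1\}$, and they are equal. It follows that $\chi=\chi'$.

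\textbf{Step 3.} We deduce $\ud=\ud'$ by induction on $|\ud|$. If $\chi\ge0$, both patterns are zero by Lemma~\ref{lem:A}. Otherwise choose $s$ as in Lemma~\ref{lem:C} and remove the box at $s$ from both. The results are permitted and have the same function $\chi$, so they coincide. This common pattern has only one addable box at $s$, so $\ud=\ud'$.
\end{proof}

\subsection{The remaining weights}
\begin{proposition}\label{pr:double}
Suppose that $\sigma$ is neither dominant nor weakly generic with $\kappa=0$. Then there are a pattern $\ud$ with $\nu(\ud)=0$ and a site $c$ such that $\ud$ has exactly two corners at $c$, both inner, and has no corner at $c+t$.
\end{proposition}
\begin{proof}
Choose a class $S\subset\Z$ of linked indices, and consecutive elements $j<m$ of $S$ with $x_m\le x_j$. If $\kappa=0$, choose $S$ to contain two residues modulo $n$; such a pair exists in $S$ by periodicity. Let $\ell$ be the least positive multiple of $n$ with $\ell\kappa/n\in\Z$, and put $\ell=\infty$ if $\kappa\notin\mathbb Q$. Then $m\le j+\ell$, and $m=j+\ell$ implies $x_m<x_j$.

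Only heights in $x_j+\Z$ will occur, so we consider only the diagrams indexed by $S$. Two of them are periodic copies of each other exactly when their indices are congruent modulo $\ell$. Starting from $\underline0$, we add boxes one at a time, always at a site $s$ with $\chi(s)=1$ and $\chi(s+t)=0$. By Lemma~\ref{lem:tangent}, $\nu$ remains zero.

\textbf{Step 1.} Add the row $(j,x_j),(j+1,x_j),\dots,(m-1,x_j)$ to the $j$-th diagram. When $s=(i,x_j)$ is about to be added, column $i$ contains only corners of this diagram, so $\chi(s)=1$. Column $i+1$ contains no corner unless $i+1=m$. In that case it contains a single corner, of height $x_m$ if $m<j+\ell$ and of height $x_m+1$ if $m=j+\ell$. In both cases the height is at most $x_j$, so $\chi(s+t)=0$.

\textbf{Step 2.} Let $m,m+1,\dots,m'$ be the longest run of consecutive integers in $S$ with $m'\le j+\ell$. Put $b_m=x_j$. For $m<l\le m'$ choose $b_l\in x_j+\Z$ with $b_l>x_l$ and $b_l\ge b_{l-1}+2$. For $l=m',m'-1,\dots,m$, in this order, add boxes to column $l$ of the $l$-th diagram until $p_{ll}=b_l$. Let $s=(l,a)$, with $a<b_l$, be a box about to be added.

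If $l>m$, the $(l-1)$-th diagram is still empty, and $s$ is the only corner in column $l$. If $l=m$, this column also contains two corners of the $j$-th diagram: an inner one at height $x_j>a$ and an outer one above it. So $\chi(s)=1$.

In column $l+1$, the corners of the $l$-th diagram have heights at most $a$. The only other possible corner is $(l+1,p_{l+1,l+1})$, which is present when $l+1\in S$. If $l<m'$, its height is $b_{l+1}>a+1$. If $l=m'$ and $l+1\in S$, then $l=j+\ell$ and $m=j+1$. The $(l+1)$-th diagram is then a copy of the $m$-th, which is still empty, and the height is $x_{l+1}\le x_l<a$. So $\chi(s+t)=0$.

\textbf{Step 3.} Let $\ud$ be the resulting pattern and put $c=(m,x_j)$. The $j$-th and $m$-th diagrams have inner corners at $c$, and the only other corner in column $m$ is higher. By Step 2, the corners in column $m+1$ have heights at most $x_j$ or equal to $b_{m+1}\ge x_j+2$. Hence none of them is at $c+t$.
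\end{proof}

\begin{theorem}\label{th:main}
Let $\Lambda\ne0$. Conditions (a)--(d) of the Main Theorem are equivalent, and under them $\cL_\sigma$ has the basis described in Theorem~\ref{th:basis}.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:simple}, the class of a fixed point lying on a compact component is nonzero in $\cL_\sigma$.

Assume (d). Theorem~\ref{th:basis} gives (a), and (a) implies (b). A compact component contains a $T$-fixed point $\ud$. Its class is nonzero, so $\ud$ is permitted and $\nu(\ud)=0$. This proves (c).

Assume that (d) fails. Take $\ud$ and $c=(m,x_j)$ from Proposition~\ref{pr:double}, and let $\bv$ be the content of $\ud$. Let $a_1,a_2\in R$ be the heights of the two addable boxes at $c$, and let $\ud_1,\ud_2$ be the patterns obtained by adding them. Lemma~\ref{lem:tangent} gives $\nu(\ud_1)=\nu(\ud_2)=1$. The fiber $p_c^{-1}(\ud)$ is a projective line whose image in the smooth variety $F_{\bv+c}$ passes through $\ud_1$ and $\ud_2$. This image is therefore a compact connected component of dimension one. So (c) fails, and $\xi_{\ud_1}\ne0$ in $\cL_\sigma$.

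Now consider the class
\[
\beta=\tilde f_c[1]\,\xi_\ud=\frac{\xi_{\ud_1}-\xi_{\ud_2}}{a_1-a_2}\in\cH_{\bv+c}.
\]
Let $\theta(z)$ be the eigenvalue of $H_m(z)$ on $\xi_\ud$, and put $\varphi(z)=\frac{z+1}{z-1}$. By \eqref{eq:GT}, the eigenvalues on $\xi_{\ud_1}$ and $\xi_{\ud_2}$ are $\theta(z)\varphi(z-a_1)$ and $\theta(z)\varphi(z-a_2)$. At $\sigma$ both heights become $x_j$, and in $\cL_\sigma$ we obtain
\begin{align*}
\bigl(H_m(z)-\theta(z)\varphi(z-x_j)\bigr)\,\beta&=-\theta(z)\varphi'(z-x_j)\,\xi_{\ud_1}\ne0,\\
\bigl(H_m(z)-\theta(z)\varphi(z-x_j)\bigr)\,\xi_{\ud_1}&=0.
\end{align*}
So some coefficient of $H_m(z)$ has a nontrivial Jordan block. Hence (b) fails, and so does (a).
\end{proof}

\subsection{Two examples}
\begin{remark}
Let $\kappa=0$ and let $\sigma$ be weakly generic. Deleting groups of $n$ equal parts gives a bijection between partitions and pairs consisting of an $n$-regular partition and an arbitrary partition. A group of $n$ parts equal to $m$ has degree $m\delta$. So the generating function of permitted patterns is the character of $\cM_\sigma$ multiplied by $\prod_{m\ge1}(1-e^{-m\delta})^n$. Theorem~\ref{th:basis} thus provides a basis for the known Kac--Kazhdan character formula (see \cite{Ha})
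\[
\operatorname{ch}L_\Lambda=e^\Lambda\prod_{\alpha>0\ \mathrm{real}}(1-e^{-\alpha})^{-1}.
\]
\end{remark}

\begin{remark}
When (d) fails, noncompact components can contribute to $\cL_\sigma$. Take $\Lambda=-\omega_0$, so that $\kappa=n-1$, with $x_i=i$ for $1\le i\le n$. Let $\bv$ consist of the two sites $(n,n)$ and $(n+1,n)$. The quiver description shows that $F_\bv$ is the total space of $\mathcal O_{\mathbb P^1}(-1)$. The map $H^*_c(F_\bv)\to H^*(F_\bv)$ has rank one, and its image is the weight space of weight $\Lambda-\alpha_0-\alpha_1$. So the image in Theorem~\ref{th:simple} cannot in general be replaced by the cohomology of the compact components.
\end{remark}

\begin{thebibliography}{BMRT}
\bibitem[BMRT]{BMRT} M.~Bershtein, E.~Mukhin, L.~Rybnikov, A.~Trufanov, \emph{Athinization of irreducible $\widehat{\mathfrak{gl}}_n$-modules with dominant highest weights}, arXiv:2607.07653.
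\bibitem[Br]{Br} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).
\bibitem[FFNR]{FFNR} B.~Feigin, M.~Finkelberg, A.~Negu\c t, L.~Rybnikov, \emph{Yangians and cohomology rings of Laumon spaces}, Selecta Math. 17 (2011); arXiv:0812.4656.
\bibitem[FR]{FR} M.~Finkelberg, L.~Rybnikov, \emph{Quantization of Drinfeld zastava in type $A$}, J. Eur. Math. Soc. 16 (2014).
\bibitem[FM]{FM} M.~Freitas, E.~Mukhin, \emph{Thin modules for quantum toroidal $\mathfrak{gl}_n$}, arXiv:2611.41233.
\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[FRZ]{FRZ} V.~Futorny, L.~E.~Ramirez, J.~Zhang, \emph{Combinatorial construction of Gelfand--Tsetlin modules for $\mathfrak{gl}_n$}, Adv. Math. 343 (2019); arXiv:1611.07908.
\bibitem[Gu]{Gu} N.~Guay, \emph{Affine Yangians and deformed double current algebras in type $A$}, Adv. Math. 211 (2007).
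\bibitem[Ha]{Ha} T.~Hayashi, \emph{Sugawara operators and Kac--Kazhdan conjecture}, Invent. Math. 94 (1988).
\bibitem[Ko1]{Ko1} R.~Kodera, \emph{On Guay's evaluation map for affine Yangians}, Algebr. Represent. Theory 24 (2021); corrected version, arXiv:1806.09884.
\bibitem[Ko2]{Ko2} R.~Kodera, \emph{Braid group action on affine Yangian}, SIGMA 15 (2019), 020.
\bibitem[MY]{MY} E.~Mukhin, C.~Young, \emph{Path description of type $B$ $q$-characters}, Adv. Math. 231 (2012).
\bibitem[Na1]{Na1} H.~Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001); arXiv:math/9912158.
\bibitem[Na2]{Na2} H.~Nakajima, \emph{Handsaw quiver varieties and finite $W$-algebras}, Mosc. Math. J. 12 (2012); arXiv:1107.5073.
\bibitem[NY1]{NY1} H.~Nakajima, K.~Yoshioka, \emph{Instanton counting on blowup. I}, Invent. Math. 162 (2005).
\bibitem[NY2]{NY2} H.~Nakajima, K.~Yoshioka, \emph{Lectures on instanton counting}, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004.
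\bibitem[NT]{NT} M.~Nazarov, V.~Tarasov, \emph{Representations of Yangians with Gelfand--Zetlin bases}, J. Reine Angew. Math. 496 (1998).
\bibitem[Ne1]{Ne1} A.~Negu\c t, \emph{Affine Laumon spaces and a conjecture of Kuznetsov}, arXiv:1811.01011.
\bibitem[Ne2]{Ne2} A.~Negu\c t, \emph{Quiver moduli and quantum loop algebras}, arXiv:2509.20815.
\bibitem[Sh]{Sh} C.~Shen, \emph{Affine Laumon space and contragredient dual Verma module of $U_q(\widehat{\mathfrak{gl}}_n)$}, arXiv:2402.08613.
\end{thebibliography}

\end{document}
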